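# The representation dimension of tensor products of path algebras and of truncated polynomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel proved that a tensor product of $n$ path algebras of representation-infinite *bipartite* quivers has representation dimension $n+2$. We remove the bipartite hypothesis and prove the converse: a tensor product of $n$ path algebras has representation dimension $n+2$ if no factor is Dynkin, and at most $n+1$ otherwise. The value is exactly $n+1$ if there is one Dynkin factor, or if all Dynkin factors are large. This determines the representation dimension of large $n$-dimensional grids. For non-hereditary factors the answer can be very different: $k[x_1,\dots,x_n]/(x_1^{m_1},\dots,x_n^{m_n})$ has representation dimension exactly $2n$ whenever $\sum 1/m_i\le 1/2$.

## 1. Introduction

Throughout, $k$ is an arbitrary field, $\otimes=\otimes_k$ and $D=\operatorname{Hom}_k(-,k)$. Quivers are finite, connected and acyclic. The *representation dimension* $\operatorname{repdim}\Lambda$ of a finite-dimensional algebra $\Lambda$ is the least global dimension of $\operatorname{End}_\Lambda(M)$, where $M$ is a generator-cogenerator [A].

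### Previously known results

Let $\Lambda=kQ_1\otimes\cdots\otimes kQ_n$, where exactly $s$ of the quivers are Dynkin. To my knowledge, the best previous results are as follows.

* Xi's inequality [X] gives $\operatorname{repdim}\Lambda\le 3n-s$.
* Ringel [R], using Oppermann's criterion [O2], proved $\operatorname{repdim}\Lambda\ge n-s+2$ for non-semisimple $\Lambda$. He also proved $\operatorname{repdim}\Lambda\le n+2$ when all the $Q_i$ are bipartite.
* Over an algebraically closed field, Yin and Zhang [YZ] showed that $kQ\otimes k\mathbb A_2$ has representation dimension at most $3$ for Dynkin $Q$, and either $3$ or $4$ for other $Q$. The recent bound $3$ for tame algebras [CCWX] covers those tensor products which are tame.
* For the incidence algebra of an $n$-dimensional grid, Blanchette, Brüstle and Hanson record the upper bound $2n$ and ask for the exact value [BBH, Remark 5.6].

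For truncated polynomial algebras in $n$ variables, the known general bounds are $n+1\le\operatorname{repdim}\le 2n$ [O1, BO1, BO2, BIKO]. The upper bound has been improved when some exponents equal $2$ [BO2]. The value $n+1$ occurs for elementary abelian $2$-groups in characteristic $2$ [Rq] and for $k[x,y]/(x^2,y^m)$ [HH].

### New results

Define
$$\mu(1)=1,\qquad \mu(2)=3,\qquad \mu(s)=2\mu(\lceil 2s/3\rceil)\quad(s\ge3).$$
The values for $s\le6$ are $1,3,6,12,24,24$. They continue with $48$ for $7\le s\le 9$, with $96$ for $10\le s\le13$, and with $192$ for $14\le s\le 19$. Since $2\lceil 2s/3\rceil^2\le s^2$ for $s\ge17$, induction gives $\mu(s)\le s^2$.

**Theorem A.** *Let $Q_1,\dots,Q_n$ be quivers, each with at least one arrow, exactly $s$ of which are Dynkin. Put $\Lambda=kQ_1\otimes\cdots\otimes kQ_n$.*

1. *If $s=0$, then $\operatorname{repdim}\Lambda=n+2$.*
2. *If $s\ge1$, then $n-s+2\le\operatorname{repdim}\Lambda\le n+1$. In particular, $\operatorname{repdim}\Lambda=n+1$ if $s=1$.*
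3. *Let $s\geq1$. Suppose that each Dynkin $Q_i$ either has at least $2\mu(s)$ vertices, or is linearly oriented of type $\mathbb A$ with at least $\mu(s)$ vertices. Then $\operatorname{repdim}\Lambda=n+1$.*

Write $[m]$ for the chain $1<\dots<m$. Since representation dimension at most $2$ characterizes finite representation type, we obtain the following.

**Corollary B.**

1. *The incidence algebra of $[m_1]\times\cdots\times[m_n]$, with all $m_i\ge2$, has representation dimension at most $n+1$. Equality holds if all $m_i\ge\mu(n)$, and so if all $m_i\ge n^2$.*
2. *For any two quivers with at least one arrow each, $kQ_1\otimes kQ_2$ has representation dimension $4$ if neither quiver is Dynkin, $2$ if it is representation-finite, and $3$ in all other cases.*

Our second theorem shows that tensor products of non-hereditary representation-finite algebras can attain Xi's bound, for every number of factors.

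**Theorem C.** *Let $\Lambda=k[x_1,\dots,x_n]/(x_1^{m_1},\dots,x_n^{m_n})$ with all $m_i\ge2$. If $1\le r\le n$ and $\sum_{i=1}^r1/m_i\le 1/2$, then $\operatorname{repdim}\Lambda\ge n+r$. In particular,*
$$\sum_{i=1}^n\frac1{m_i}\le\frac12\quad\Longrightarrow\quad\operatorname{repdim}\Lambda=2n.$$

For example, the group algebra of $(\mathbb Z/p)^n$ in characteristic $p\ge 2n$ has representation dimension $2n$. That of $\mathbb Z/4\times\mathbb Z/4$ in characteristic $2$ has representation dimension $4$.

I do not claim that the thresholds in Theorems A(3) and C are optimal. For $n\ge3$ and several small Dynkin factors, Theorem A gives bounds only.

Sections 3 and 4 prove the upper bounds in Theorem A. The idea is to pass from projectives to injectives in one tensor factor at a time. Section 5 proves the lower bounds, and Section 6 proves Theorem C.

## 2. Standard facts

Modules over finite-dimensional algebras are finite-dimensional left modules. Maps and Yoneda products are composed from right to left.

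**(F1)** (Auslander's lemma; see [R, 4.3].) Suppose every module $X$ admits an exact sequence $0\to N_1\to N_0\to X\to0$ with $N_i\in\operatorname{add}M$, such that every map $M\to X$ lifts to $N_0$. Then $\operatorname{gldim}\operatorname{End}(M)\le3$. In the other direction, let $M$ be a generator-cogenerator with $\operatorname{gldim}\operatorname{End}(M)\le d+2$, where $d\ge0$. Then every $X$ has an exact resolution $0\to N_d\to\dots\to N_0\to X\to0$ with $N_i\in\operatorname{add}M$.

**(F2)** [A] If $\operatorname{add}M=\operatorname{mod}A$, then $\operatorname{gldim}\operatorname{End}(M)\le2$. If $A$ is hereditary, then $\operatorname{gldim}\operatorname{End}(A\oplus DA)\le3$. A non-semisimple algebra has representation dimension at least $2$.

**(F3)** The Künneth formula [CE, XI.3.1] gives
$$\operatorname{Ext}^*_{A\otimes B}(X\otimes Y,X'\otimes Y')\cong\operatorname{Ext}^*_A(X,X')\otimes\operatorname{Ext}^*_B(Y,Y'),$$
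compatibly with products up to sign. Suppose $A$ is a tensor product of $m$ path algebras. Its simple modules are one-dimensional, so the simple $A\otimes B$-modules are the tensor products of simples. Hence $\operatorname{gldim}(A\otimes B)\le m+\operatorname{gldim}B$. An indecomposable projective or injective $A$-module $I$ has endomorphism ring $k$, so $I\otimes N$ is indecomposable whenever $N$ is.

**(F4)** A $kQ\otimes C$-module $X$ is a representation of $Q$ by $C$-modules $X_v$. It has the standard resolution
$$0\to\bigoplus_{\alpha:v\to w}P_w\otimes X_v\to\bigoplus_vP_v\otimes X_v\to X\to0,$$
where $P_v$ is the indecomposable projective $kQ$-module at $v$. This sequence splits over $C$.

We also use that an indecomposable module over a hereditary algebra is projective as soon as it has a nonzero map to a projective module.

## 3. Changing one factor at a time

Put $A_i=kQ_i$ and $\Lambda=A_1\otimes\dots\otimes A_n$. Write $A_{<j}$, $A_{\ge j}$ and $A_{>j}$ for the tensor products over the indicated indices. An empty product is $k$.

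**Proposition 3.1.** *For $1\le j\le n$, let $M_j$ be an $A_{\ge j}$-module such that:*

* *(a) $A_{\ge j}$ and $DA_j\otimes A_{>j}$ belong to $\operatorname{add}M_j$;*
* *(b) $M_j$ is projective over $A_{>j}$;*
* *(c) $\operatorname{Hom}_{A_{\ge j}}(N,A_{\ge j})=0$ for every non-projective indecomposable summand $N$ of $M_j$.*

*Put $G_j=DA_{<j}\otimes M_j$ and $G=\bigoplus_jG_j$. Then $G$ is a generator-cogenerator of $\Lambda$, and*
$$\operatorname{gldim}\operatorname{End}_\Lambda(G)\le\max_j\bigl(j-1+\operatorname{gldim}\operatorname{End}(M_j)\bigr).$$

*Proof.* By (a), $\Lambda\in\operatorname{add}G_1$ and $D\Lambda\in\operatorname{add}G_n$. We may assume that the right side of the inequality is finite. By (b),
$$G_l\text{ is projective over }A_{\ge j}\text{ whenever }l<j.\tag{1}$$

Define the *level* of an indecomposable $U\in\operatorname{add}G$ to be the least $j$ with $U\in\operatorname{add}G_j$. By (F3), a module $U$ of level $j$ has the form $I\otimes N$, where $I$ is an indecomposable injective $A_{<j}$-module and $N$ is an indecomposable summand of $M_j$.

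If $j\ge2$, then $N$ is not projective. Otherwise $U$ would belong to $\operatorname{add}(DA_{<j}\otimes A_{\ge j})$, which is contained in $\operatorname{add}G_{j-1}$ by (a).

Fix $U=I\otimes N$ of level $j$. Choose a complex $C'$ in $\operatorname{add}DA_{<j}$, with $C'_0=I$, such that $\operatorname{Hom}(DA_{<j},C')$ is a minimal projective resolution of the simple top of $\operatorname{Hom}(DA_{<j},I)$. Its length is at most $j-1$. In the same way, choose $C''$ in $\operatorname{add}M_j$, with $C''_0=N$, representing a minimal projective resolution of the top of $\operatorname{Hom}(M_j,N)$.

Put $C=C'\otimes C''$. By (F3), $\operatorname{Hom}(G_j,C)$ resolves the simple top of $\operatorname{Hom}(G_j,U)$.

We claim that $\operatorname{Hom}_\Lambda(V,C)$ is acyclic for every indecomposable $V\in\operatorname{add}G$ of level $l\ne j$.

*Case $l>j$.* As an $A_{\ge l}$-module, $V$ is a sum of copies of a non-projective indecomposable summand of $M_l$. The terms of $C$ are projective over $A_{\ge l}$ by (1). Hence $\operatorname{Hom}_\Lambda(V,C)=0$ by (c).

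*Case $l<j$.* Here $j\geq 2$, so $N$ is not projective. Since $A_{\ge j}$ belongs to $\operatorname{add}M_j$ and has no summand $N$, the complex $C''=\operatorname{Hom}(A_{\ge j},C'')$ is acyclic. For $A_{\ge j}$-modules $Z$, adjunction gives
$$\operatorname{Hom}_\Lambda(V,DA_{<j}\otimes Z)\cong\operatorname{Hom}_{A_{\ge j}}(V,Z).$$
This functor of $Z$ is exact by (1). Therefore $\operatorname{Hom}_\Lambda(V,C'_p\otimes C'')$ is acyclic for each $p$. So $\operatorname{Hom}_\Lambda(V,C)$ is the total complex of a bounded double complex with exact rows, and is acyclic.

This proves the claim. Thus $\operatorname{Hom}(G,C)$ is a projective resolution of the simple top of $\operatorname{Hom}(G,U)$, of length at most $j-1+\operatorname{gldim}\operatorname{End}(M_j)$. Every simple $\operatorname{End}(G)$-module arises from some $U$. ∎

**Corollary 3.2.** *For arbitrary quivers $Q_1,\dots,Q_n$, one has $\operatorname{repdim}\Lambda\le n+2$.*

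*Proof.* Take $M_j=(A_j\oplus DA_j)\otimes A_{>j}$. Conditions (a) and (b) are clear, and (c) holds because $A_j$ is hereditary. By (F2) and (F3), $\operatorname{gldim}\operatorname{End}(M_j)\le3+n-j$. ∎

Up to multiplicities, the generator-cogenerator used here is
$$\bigoplus_{j=0}^nDA_1\otimes\dots\otimes DA_j\otimes A_{j+1}\otimes\dots\otimes A_n.$$

## 4. A Dynkin factor lowers the bound

The module in the next proposition is projective over the Dynkin factor. This lets us use the same Dynkin factor again for every non-Dynkin factor. The proof combines the trace argument of [R, 4.4] with approximations in the style of Auslander and Buchweitz [AB].

**Proposition 4.1.** *Let $W$ be the path algebra of a non-Dynkin quiver and $B$ that of a Dynkin quiver. Put $R=W\otimes B$ and $T=DW\otimes B$. There is an $R$-module $M$ such that:*

* *(a) $R,T\in\operatorname{add}M$;*
* *(b) $M$ is projective over $B$;*
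* *(c) $\operatorname{Hom}_R(N,R)=0$ for every non-projective indecomposable summand $N$ of $M$;*
* *(d) $\operatorname{gldim}\operatorname{End}_R(M)\le3$.*

*Proof.* Let $\mathcal S$ be the class of $R$-modules that are projective over $B$. It contains $T$ and is closed under extensions and submodules. Since $T\cong\operatorname{Hom}_B(R,B)$, we have
$$\operatorname{Ext}_R^i(N,T)\cong\operatorname{Ext}^i_B(N,B)=0\qquad(N\in\mathcal S,\ i>0).\tag{2}$$

Let $\mathcal U=\operatorname{add}\{W\otimes Y:Y\in\operatorname{mod}B\}$. Its indecomposables are the modules $P\otimes Y$ with $P$ indecomposable projective and $Y$ indecomposable. There are finitely many of them.

Let $\mathcal M$ consist of the modules $N\in\mathcal S$ admitting an exact sequence
$$0\to T'\to N\to U\to0,\qquad T'\in\operatorname{add}T,\quad U\in\mathcal U.\tag{3}$$

For an $R$-module $X$, let $tX$ be the sum of the images of all $W$-linear maps $DW\to X$. It is an $R$-submodule, functorial in $X$. It is injective over $W$ because $W$ is hereditary. As $W$ is connected and representation-infinite, $\operatorname{Hom}_W(DW,W)=0$. Hence $T'=tN$ in (3), and so $\mathcal M$ is closed under direct summands.

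*Step 1: $\mathcal M=\operatorname{add}M$ for some module $M$.*

Let $U=P\otimes Y$ be indecomposable in $\mathcal U$. Choose an injective envelope $P\subseteq I$ and a projective resolution $0\to Y_1\to Y_0\to Y\to0$. Let $E(U)$ be the pushout of
$$P\otimes Y_0\longleftarrow P\otimes Y_1\longrightarrow I\otimes Y_1.$$
There are exact sequences
$$0\to I\otimes Y_1\to E(U)\to U\to0,$$
$$0\to P\otimes Y_0\to E(U)\to(I/P)\otimes Y_1\to0.$$
The second shows that $E(U)\in\mathcal S$, and the first then shows that $E(U)\in\mathcal M$. Define $E(U)$ for all $U\in\mathcal U$ by taking direct sums.

Given $N$ as in (3), form the pullback of $N\to U\leftarrow E(U)$. Both projections split by (2), so
$$N\oplus tE(U)\cong E(U)\oplus tN.$$
Thus we can take $M=T\oplus\bigoplus_UE(U)$, with $U$ running over the indecomposables of $\mathcal U$. Properties (a) and (b) are immediate.

*Step 2: property (c).*

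Suppose $N\in\mathcal M$ is indecomposable and has a nonzero map to $R$. This map kills $tN$. Hence some indecomposable summand $P\otimes Y$ of $N/tN$ has a nonzero map to $W\otimes B$. Then $\operatorname{Hom}_B(Y,B)\ne0$, so $Y$ is projective. The surjection $N\to P\otimes Y$ splits, and $N$ is projective.

*Step 3: property (d).*

Let $X$ be any $R$-module and put $\bar X=X/tX$. Apply (F4) to $\bar X$ along the quiver of $W$, and to $tX$ along the quiver of $B$. This gives exact sequences
$$0\to U_1\to U_0\to\bar X\to0,\qquad 0\to T_1\to T_0\to tX\to0.$$
Here $U_i\in\mathcal U$. Also $T_i\in\operatorname{add}T$, because $tX$ is injective over $W$.

The first sequence splits over $B$, and $\operatorname{Hom}_R(W\otimes Y,-)=\operatorname{Hom}_B(Y,-)$. So all maps from $\mathcal U$ to $\bar X$ lift to $U_0$. By (2) and the second sequence, all maps from $\mathcal S$ to $tX$ lift to $T_0$, and $\operatorname{Ext}^1_R(\mathcal S,tX)=0$.

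Put $E=E(U_0)$. The last vanishing shows that the composite $E\to U_0\to\bar X$ lifts to a map $g:E\to X$. Together with $T_0\to tX$, it gives an exact sequence
$$0\to N_1\to E\oplus T_0\to X\to0.\tag{4}$$
Being a submodule of $E\oplus T_0$, the module $N_1$ lies in $\mathcal S$. Put $Z=\ker(tE\oplus T_0\to tX)$. The snake lemma gives exact sequences
$$0\to Z\to N_1\to U_1\to0,\qquad 0\to T_1\to Z\to tE\to0.$$
The second splits by (2). Hence $Z\in\operatorname{add}T$ and $N_1\in\mathcal M$.

Finally, let $f:N\to X$ with $N\in\mathcal M$. The composite $N\to\bar X$ factors through $N/tN\in\mathcal U$, so it lifts to $U_0$. By (2), it lifts further to a map $f':N\to E$. The difference $f-gf'$ has image in $tX$, so it lifts to $T_0$. Thus $f$ lifts to $E\oplus T_0$, and (F1) applies to (4). ∎

**Corollary 4.2.** *If some $Q_i$ is Dynkin, then $\operatorname{repdim}\Lambda\le n+1$.*

*Proof.* Renumber so that $Q_n$ is Dynkin. We choose the modules $M_j$ of Proposition 3.1 as follows.

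* If $Q_j$ is Dynkin, take $M_j=L_j\otimes A_{>j}$, where $\operatorname{add}L_j=\operatorname{mod}A_j$. Then $\operatorname{gldim}\operatorname{End}(M_j)\le2+(n-j)$.
* Otherwise $j<n$. Let $M$ be the $A_j\otimes A_n$-module from Proposition 4.1, and take $M_j=M\otimes A_{j+1}\otimes\dots\otimes A_{n-1}$. Then $\operatorname{gldim}\operatorname{End}(M_j)\le3+(n-j-1)$.

In both cases, (F3) shows that conditions (a)–(c) of Proposition 3.1 hold. Moreover $j-1+\operatorname{gldim}\operatorname{End}(M_j)\le n+1$. ∎

## 5. Lower bounds

We use a generic-point form of Oppermann's lattice criterion [O2], phrased with Kodaira–Spencer classes, and include its proof.

Let $\Lambda$ be any nonzero finite-dimensional algebra. Let $K=k(t_1,\dots,t_e)$ be a rational function field, put $\Lambda_K=K\otimes\Lambda$, and let $\partial$ be a $k$-derivation of $K$.

For a $\Lambda_K$-module $X$, let $J_\partial X=X\oplus X$, with $\Lambda$ acting diagonally and $c\in K$ acting by
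$$c(x,y)=(cx-\partial(c)y,\;cy).$$
The exact sequence $0\to X\to J_\partial X\to X\to0$ defines a class
$$\kappa_\partial(X)\in\operatorname{Ext}^1_{\Lambda_K}(X,X).$$
The sequence is functorial in $X$, so
$$\kappa_\partial(Y)f=f\kappa_\partial(X)\qquad\text{for every homomorphism }f:X\to Y.\tag{5}$$

If $\lambda\in\Lambda$ acts on a $K$-basis of $X$ by the matrix $\rho(\lambda)$, then it acts on $J_\partial X$ by
$$\begin{pmatrix}\rho(\lambda)&\partial\rho(\lambda)\\0&\rho(\lambda)\end{pmatrix}.$$
In particular, $\kappa_\partial$ vanishes on modules defined over $k$ and on their direct summands.

We will need one more consequence. Let $E,F$ be $\Lambda_K$-modules and let $e_0,e_1\in\operatorname{Ext}^1(E,F)$. Over $K(t)$, let $0\to F\xrightarrow{\iota}Y\xrightarrow{\pi}E\to0$ have class $e_0+te_1$. Differentiating the block triangular matrices of $Y$ gives
$$\kappa_{\partial/\partial t}(Y)=\iota e_1\pi.\tag{6}$$

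Call $\kappa_{\partial_1}(X)\cdots\kappa_{\partial_d}(X)$ a *$\kappa$-product of length $d$* on $X$. The empty product is $1_X$. Let $\delta(\Lambda)$ be the supremum of the lengths of nonzero $\kappa$-products, over all $K$ and $X$.

**Lemma 5.1.** *If $\delta(\Lambda)\ge d\ge1$, then $\operatorname{repdim}\Lambda\ge d+2$.*

*Proof.* Suppose $M$ is a generator-cogenerator and $\Gamma=\operatorname{End}(M)$ has global dimension at most $d+1$. Then $M_K$ is a generator-cogenerator with endomorphism ring $\Gamma_K$. Since $K\otimes(\Gamma/\operatorname{rad}\Gamma)$ is semisimple, $\operatorname{gldim}\Gamma_K\le d+1$. By (F1), every $\Lambda_K$-module has an $\operatorname{add}M_K$-resolution of length at most $d-1$.

We show by induction on $d$ that such a resolution of $X$ forces every $\kappa$-product of length $d$ on $X$ to vanish. This is clear for $d=1$.

For $d>1$, let $0\to X'\to N_0\xrightarrow{p}X\to0$ be the first step of the resolution, with class $\eta$. By (5), $\kappa_{\partial_d}(X)p=0$. Hence $\kappa_{\partial_d}(X)=f\eta$ for some $f:X'\to X$. By (5) and induction,
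$$\kappa_{\partial_1}(X)\cdots\kappa_{\partial_d}(X)=f\,\kappa_{\partial_1}(X')\cdots\kappa_{\partial_{d-1}}(X')\,\eta=0.$$
This contradicts $\delta(\Lambda)\ge d$. ∎

Parts (a) and (c) of the next lemma correspond to [R, 7.2 and 6.2].

**Lemma 5.2.**

* *(a) $\delta(A\otimes B)\ge\delta(A)+\delta(B)$.*
* *(b) $\delta(A)\ge\delta(eAe)$ for every nonzero idempotent $e\in A$.*
* *(c) $\delta(kQ)\ge1$ if $Q$ is not Dynkin.*
* *(d) If $\bar Q$ is obtained from an oriented tree $Q$ by contracting arrows, then $\delta(kQ\otimes C)\ge\delta(k\bar Q\otimes C)$ for every algebra $C$.*

*Proof.* (a) Take nonzero $\kappa$-products $\theta,\theta'$ on modules $X,X'$ over function fields in disjoint sets of variables. Pass to the function field in all the variables, extending each derivation by zero on the other set. Then $\pm\theta\otimes\theta'$ is a $\kappa$-product on the tensor product of $X$ and $X'$. It is nonzero by (F3).

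(b) The exact functor $X\mapsto eX$ is essentially surjective and commutes with $J_\partial$. So every nonzero $\kappa$-product for $eAe$ is the image of one for $A$.

(c) The argument of (b) also applies to restriction to a subquiver. We may therefore assume that $Q$ is Euclidean. Choose an extending vertex $v$ which is a sink or a source. This is possible because in type $\tilde{\mathbb A}$ every vertex is extending, and in the other types the extending vertices are leaves.

Consider the simple module at $v$ and the indecomposable module of the Dynkin quiver $Q\setminus\{v\}$ whose dimension vector is the highest root. Both have endomorphism ring $k$, and their supports are disjoint. The entries of the highest root at the neighbours of $v$, counted once for each arrow, sum to $2$. So we can name these modules $E,F$ in such a way that $\operatorname{Ext}^1(E,F)$ has a basis $e_0,e_1$.

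Over $K=k(t)$, take $0\to F\xrightarrow{\iota}Y\xrightarrow{\pi}E\to0$ with class $e=e_0+te_1$. The kernel of $\pi^*:\operatorname{Ext}^1(E,F)\to\operatorname{Ext}^1(Y,F)$ is $Ke$, so $e_1\pi\ne0$. Since $\operatorname{Hom}(Y,E)=K\pi$ and $e\pi=0$, the map $\iota_*:\operatorname{Ext}^1(Y,F)\to\operatorname{Ext}^1(Y,Y)$ is injective. By (6), $\kappa_{\partial/\partial t}(Y)\ne0$.

(d) Over each $K$, let $\Phi$ be the functor which puts identity maps on the contracted arrows. It is exact and fully faithful, and it commutes with $J_\partial$. Its essential image consists of the modules on which those arrows are invertible, so it is closed under extensions.

If $P$ is projective, it follows that $\operatorname{Ext}^1(\Phi P,\Phi Y)=0$ for all $Y$. Moreover $\operatorname{pd}\Phi P\le1$ by (F4), because the vertex modules of $\Phi P$ are projective over $C_K$. Hence $\Phi$ sends projective resolutions to $\operatorname{Hom}(-,\Phi Y)$-acyclic resolutions. It is therefore bijective on all Ext groups, and preserves nonzero $\kappa$-products. ∎

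For a finite poset $P$, write $\delta(P)$ for $\delta$ of its incidence algebra. By (a), $\delta$ is superadditive on products of posets. By (b), it is monotone under inclusion of full subposets. The embedding in the next proof is in the spirit of Trotter's work on products of crowns [T].

**Lemma 5.3.** *If $m\ge\mu(s)$, then $\delta([m]^s)\ge s-1$.*

*Proof.* The case $s=1$ is trivial. For $s=2$, the full subposet
$$\{(1,2),(2,1),(2,2),(2,3),(3,2)\}\subset[3]^2$$
has as incidence algebra a path algebra of type $\tilde{\mathbb D}_4$. Apply Lemma 5.2(c).

Let $H$ be the poset of nonempty proper subsets of $\{1,2,3\}$. Its incidence algebra is a path algebra of type $\tilde{\mathbb A}_5$, so $\delta(H)\ge1$. For any $l\ge1$, define
$$\psi:[l]^2\times H\to[2l]^3,\qquad\psi(a,b,J)_i=\begin{cases}l+b&i\in J,\\ a&i\notin J.\end{cases}$$
This map preserves order. Conversely, suppose $\psi(a,b,J)\le\psi(a',b',J')$. The coordinates greater than $l$ show that $J\subseteq J'$. A coordinate in $J$ gives $b\le b'$, and a coordinate outside $J'$ gives $a\le a'$. Thus $\psi$ is an isomorphism onto a full subposet.

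Now let $s\ge3$. Put $s'=\lceil2s/3\rceil$, $q=s-s'$ and $l=\mu(s')$. Since $2q\le s'$, we can apply $\psi$ to $q$ disjoint pairs of coordinates. This embeds $[l]^{s'}\times H^q$ as a full subposet of $[2l]^s=[\mu(s)]^s$. By induction,
$$\delta([\mu(s)]^s)\ge(s'-1)+q=s-1.\qquad∎$$

**Proof of Theorem A.** Corollaries 3.2 and 4.2 give the upper bounds. Lemma 5.2(a) and (c) give $\delta(\Lambda)\ge n-s$. Hence $\operatorname{repdim}\Lambda\ge n-s+2$, by Lemma 5.1 if $s<n$ and by (F2) if $s=n$. This proves (1) and (2).

For (3), we may assume $s\ge2$. Put $m=\mu(s)$. A Dynkin quiver with at least $2m$ vertices contains an unoriented path with $2m-2$ edges. At least $m-1$ of these edges point in the same direction along the path. Keeping $m-1$ such arrows and contracting all other arrows gives the linearly oriented quiver $\mathbb A_m$. A linearly oriented quiver with at least $m$ vertices also contracts to it.

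The tensor product of $s$ copies of its path algebra is the incidence algebra of $[m]^s$. Lemmas 5.2 and 5.3 therefore give
$$\delta(\Lambda)\ge(n-s)+\delta([m]^s)\ge n-1.$$
By Lemma 5.1, $\operatorname{repdim}\Lambda\ge n+1$. ∎

## 6. Truncated polynomial algebras

In this section $\Lambda=k[x_1,\dots,x_n]/(x_1^{m_1},\dots,x_n^{m_n})$.

The algebra $k[x]/(x^m)$ has the standard $2$-periodic bimodule resolution, whose differentials are alternately $x\otimes1-1\otimes x$ and $\sum_{a+b=m-1}x^a\otimes x^b$. The periodicities of the $n$ factors define Hochschild classes $\chi_1,\dots,\chi_n$ of degree $2$. Every $\operatorname{Ext}^*_{\Lambda_K}(U,V)$ is therefore a module over $K[\chi]=K[\chi_1,\dots,\chi_n]$. Yoneda products are $K[\chi]$-bilinear, and the action is compatible with field extension.

For a $\Lambda_K$-module $X$, consider the Koszul differential graded algebra
$$\mathcal K=\operatorname{End}_K(X)\otimes_K{\textstyle\bigwedge}(\xi_1,\dots,\xi_n),\qquad d_0=\sum_i[x_i,-]\otimes(\xi_i\wedge-).$$
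Its cohomology is the Ext algebra of $X$ over $S=K[x_1,\dots,x_n]$. The tensor product of the periodic resolutions gives
$$\operatorname{Ext}^*_{\Lambda_K}(X,X)=H\Bigl(\mathcal K[\chi],\ d_0+\sum_i\chi_i\,\nu_i\frac{\partial}{\partial\xi_i}\Bigr),\qquad\nu_i(\varphi)=\sum_{a+b=m_i-1}x_i^a\varphi x_i^b,\tag{7}$$
as $K[\chi]$-modules. Setting $\chi=0$ induces restriction to $S$, which is a ring homomorphism. Up to sign, $\kappa_\partial(X)$ restricts to the class of $\sum_i\partial\rho(x_i)\,\xi_i$.

We first construct a $\kappa$-product that no nonzero polynomial in the $\chi_i$ annihilates. We then use the $\chi_i$ to lengthen it $n-1$ times. The numerical condition below is suggested by the Calabi–Yau threshold for Geigle–Lenzing complete intersections [HIMO], although the proof does not use that theory.

**Lemma 6.1.** *If $r\geq1$ and $\sum_{i=1}^r1/m_i\le1/2$, then for some $K$ there is a $\kappa$-product of length $r-1$ whose annihilator in $K[\chi_1,\dots,\chi_n]$ is zero.*

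*Proof.* Put
$$h=\operatorname{lcm}(m_1,\dots,m_r),\qquad w_i=h/m_i\ \ (i\le r),\qquad\ell=w_1+\dots+w_r.$$
Then $2\ell\le h$. Since $\gcd(w_1,\dots,w_r)=1$, we may renumber the first $r$ variables so that $w_1\ne0$ in $k$. Set $w_i=0$ for $i>r$.

Let $K=k(a_2,\dots,a_r)$ be a rational function field and put $a_1=1$. Let $X=K[u]/(u^\ell)$, where $x_i$ acts as $a_iu^{w_i}$ for $i\le r$ and as zero for $i>r$. This is a $\Lambda_K$-module because $h\ge\ell$. Put
$$\theta=\kappa_{\partial/\partial a_2}(X)\cdots\kappa_{\partial/\partial a_r}(X).$$
Up to sign, the restriction of $\theta$ to $S$ is represented by
$$z=u^{\ell-w_1}\xi_2\cdots\xi_r\in\mathcal K.$$

*The class of $z$ is nonzero.* Let $v\in\operatorname{End}_K(X)$ send $u^{\ell-1}$ to $1$ and the other monomials to $0$. With $\varepsilon^2=0$, define $C_i\in\operatorname{End}_K(X)$ for $i\le r$ by
$$a_i(u+\varepsilon v)^{w_i}=x_i+\varepsilon C_i.$$
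The left sides commute with one another, so $[x_i,C_j]=[x_j,C_i]$. Thus $\gamma=\sum_{i\le r}C_i\xi_i$ is a cocycle. Each $\xi_i$ is also a cocycle, and
$$\gamma\,z\,\xi_{r+1}\cdots\xi_n=C_1u^{\ell-w_1}\xi_1\cdots\xi_n.$$
The coefficient of a coboundary of degree $n$ is a sum of commutators, so it has trace zero. However, $C_1=\sum_{a+b=w_1-1}u^avu^b$, and hence
$$\operatorname{tr}(C_1u^{\ell-w_1})=w_1\operatorname{tr}(vu^{\ell-1})=w_1\ne0.$$
Therefore $z$ is not a coboundary.

*The annihilator of $\theta$ is zero.* Grade $X$ by powers of $u$, and give $\xi_i$ weight $-w_i$. This defines a weight grading of $\mathcal K$ which $d_0$ preserves. The element $z$ has weight $0$. All weights in $\mathcal K$ are at least
$$-(\ell-1)-\ell>-h.$$
For $i\le r$, the operator $\nu_i\,\partial/\partial\xi_i$ raises weight by $m_iw_i=h$, so its image lies in strictly positive weights. For $i>r$ the operator is zero.

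Consequently, projection onto the weight-zero part $\mathcal K_{(0)}$ is a $K[\chi]$-linear chain map from the complex in (7) to $(\mathcal K_{(0)}[\chi],d_0)$. It induces a $K[\chi]$-linear map
$$\operatorname{Ext}^*_{\Lambda_K}(X,X)\to H(\mathcal K_{(0)})\otimes_KK[\chi].$$
The target is a free $K[\chi]$-module, and the image of $\theta$ has nonzero constant term $\pm[z]$. So no nonzero polynomial annihilates $\theta$. ∎

The next construction is a generic Koszul object; compare [BIKO].

**Lemma 6.2.** *Let $2\le c\le n$. Suppose a $\Lambda_K$-module $X$ has a $\kappa$-product $\theta$ of length $d$ with zero annihilator in $K[\chi_1,\dots,\chi_c]$. Then some $\Lambda_{K(t)}$-module $Y$ has a $\kappa$-product of length $d+1$ with zero annihilator in $K(t)[\chi_1,\dots,\chi_{c-1}]$.*

*Proof.* Choose an exact sequence $0\to X'\to P\to X\to0$ with $P$ projective, and let $\omega\in\operatorname{Ext}^1(X,X')$ be its class. Right multiplication by $\omega$ gives isomorphisms $\operatorname{Ext}^i(X',-)\to\operatorname{Ext}^{i+1}(X,-)$ for $i\ge1$. So there are classes $\gamma_i\in\operatorname{Ext}^1(X',X)$ with $\gamma_i\omega=\chi_i1_X$. Since $(\omega\gamma_1-\chi_11_{X'})\omega=0$, we also have $\omega\gamma_1=\chi_11_{X'}$.

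Over $K(t)$, define $Y$ by the extension
$$0\to X\xrightarrow{\iota}Y\xrightarrow{\pi}X'\to0\quad\text{with class }e=\gamma_c-t\gamma_1.$$
Extend the derivations $\partial_1,\dots,\partial_d$ occurring in $\theta$ by $\partial_it=0$. By (5) and (6),
$$\theta':=\kappa_{\partial_1}(Y)\cdots\kappa_{\partial_d}(Y)\,\kappa_{\partial/\partial t}(Y)=-\iota\,\theta\,\gamma_1\pi.\tag{8}$$

We now invert $\chi_1$. Put
$$E=\operatorname{Ext}^*_{\Lambda_K}(X,X)[\chi_1^{-1}],\qquad \mathbb E(U,V)=\operatorname{Ext}^*_{\Lambda_{K(t)}}(U,V)[\chi_1^{-1}],$$
and $E'=\mathbb E(X,X)=E\otimes_KK(t)$. The long exact Ext sequences remain exact after this localization. The classes $\omega$ and $\gamma_1$ become invertible, and
$$e=\zeta\omega^{-1},\qquad\text{where }\zeta=\chi_c-t\chi_1.$$

Multiplication by $\zeta$ is injective on $E[t]$, because its leading coefficient in $t$ is invertible. It is therefore injective on $E'$. Consider the exact sequence
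$$E'\xrightarrow{\ \cdot e\ }\mathbb E(X',X)\xrightarrow{\ \cdot\pi\ }\mathbb E(Y,X)\xrightarrow{\ \cdot\iota\ }E'\xrightarrow{\ \cdot e\ }\mathbb E(X',X).$$
The last map is injective. It follows that $\eta\mapsto\eta\gamma_1\pi$ induces an isomorphism $E'/\zeta E'\cong\mathbb E(Y,X)$.

In particular, $\zeta$ annihilates $\mathbb E(Y,X)$. The first map in the exact sequence
$$\mathbb E(Y,X')\xrightarrow{\ e\cdot\ }\mathbb E(Y,X)\xrightarrow{\ \iota\cdot\ }\mathbb E(Y,Y)$$
is therefore zero. We conclude that
$$\iota\,\eta\,\gamma_1\pi=0\iff\eta\in\zeta E'\qquad(\eta\in E').\tag{9}$$

Suppose that a nonzero $g\in K(t)[\chi_1,\dots,\chi_{c-1}]$ annihilates $\theta'$. By (8) and (9), $g\theta\in\zeta E'$. After clearing denominators, we may assume that $g\in K[t,\chi_1,\dots,\chi_{c-1}]$ and $g\theta\in\zeta E[t]$. Substituting $t=\chi_c/\chi_1$ gives
$$g(\chi_c/\chi_1,\chi_1,\dots,\chi_{c-1})\,\theta=0\quad\text{in }E.$$
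The Laurent polynomial on the left is nonzero, because the arguments of $g$ are algebraically independent. Multiplying by a high power of $\chi_1$ gives a nonzero element of $K[\chi_1,\dots,\chi_c]$ that annihilates $\theta$. This contradicts the hypothesis. ∎

**Proof of Theorem C.** For $n=1$, use (F2). Let $n\ge2$. Start with the $\kappa$-product of Lemma 6.1 and apply Lemma 6.2 for $c=n,n-1,\dots,2$. This gives a nonzero $\kappa$-product of length $(r-1)+(n-1)$. By Lemma 5.1, $\operatorname{repdim}\Lambda\ge n+r$.

The upper bound $2n$ is Xi's [X], and we recall why it holds over any field. Let $L_i=\bigoplus_{a=1}^{m_i}k[x_i]/(x_i^a)$. Then $\operatorname{End}(L_i)$ has global dimension at most $2$, and its simple modules are one-dimensional. The generator-cogenerator $\bigotimes_iL_i$ thus has an endomorphism ring of global dimension at most $2n$. For $r=n$ the two bounds agree. ∎
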